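\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Rellich's theorem for repulsive Hamiltonians\\ by logarithmic convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Itakura's theorem that a spherically symmetric repulsive Hamiltonian,
with long-range and short-range perturbations, has no generalized eigenfunction in the
Agmon--H\"ormander space $\mathcal B_0^*$.
The proof rests on two identities for the mass and the energy of a solution on spheres.
They show that the mass of a decaying solution would be so strongly log-convex that it tends to infinity.
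We use no commutators, exponential weights or large parameters, and we quote no unique continuation theorem.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and $0<\epsilon\le2$. This paper concerns the operator
$$
H=-\frac12\Delta-|x|^\epsilon+q
$$
on $\mathcal H=L^2(\mathbb R^d)$, where $q$ is real and of lower order than $|x|^\epsilon$.
Itakura \cite{i1} proved Rellich's theorem for $H$: a solution of $(H-\lambda)\phi=0$ that lies in the
space $\mathcal B_0^*$ defined below must vanish.

Our purpose is to prove this theorem, under the same hypotheses, by a simpler argument.
In a suitable radial variable $s$ we attach to $\phi$ its mass $h(s)$ and its energy $E(s)$ on spheres.
If $\phi\in\mathcal B_0^*$, then for large $s$ we obtain in turn
$$
E\le0,\qquad E\le-\frac{h}{4s},\qquad (\log h)''\ge\frac1{4s}\quad\text{where }h>0 .
$$
Since $1/s$ is not integrable, $h$ either vanishes for large $s$ or tends to infinity, and the latter is excluded.
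The only fact we take from the theory of elliptic equations is that
$\phi,\Delta\phi\in L^2_{\rm loc}$ implies $\phi\in H^2_{\rm loc}$.

\subsection{Setting}

We write $x=r\omega$ with $r=|x|$ and $\omega\in S^{d-1}$.

\begin{con}\label{con}
We have $q=q_1+q_2$ with real-valued $q_1\in C^1(\mathbb R^d)$ and $q_2\in L^\infty(\mathbb R^d)$,
and there are $\rho,C>0$ such that for $r\ge2$
$$
|q_1|\le Cr^{\epsilon-\rho},\qquad \partial_rq_1\le Cr^{\epsilon-1-\rho},\qquad |q_2|\le Cr^{\epsilon/2-1-\rho}.
$$
\end{con}

The bound on $\partial_rq_1$ is one-sided.
Put $R_\nu=2^\nu$. Let $F_0$ be the indicator function of $\{r<2\}$, and let $F_\nu$, $\nu\ge1$,
be that of $\{R_\nu\le r<R_{\nu+1}\}$. The Agmon--H\"ormander spaces for $H$ are
\begin{align*}
\mathcal B^*&=\Bigl\{\psi\in L^2_{\rm loc}(\mathbb R^d)\ \Big|\
\sup_{\nu\ge0}R_\nu^{\epsilon/4-1/2}\|F_\nu\psi\|_{\mathcal H}<\infty\Bigr\},\\
\mathcal B_0^*&=\Bigl\{\psi\in\mathcal B^*\ \Big|\
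\lim_{\nu\to\infty}R_\nu^{\epsilon/4-1/2}\|F_\nu\psi\|_{\mathcal H}=0\Bigr\}.
\end{align*}
In \cite{i1} the function $r$ is modified in $\{|x|<2\}$ to make it smooth.
This affects neither the condition nor the spaces.

\subsection{Results}

The following statement is \cite[Theorem 1.2]{i1}.

\begin{thm}\label{main}
Assume Condition~\ref{con}. If $\lambda\in\mathbb R$ and $\phi\in\mathcal B_0^*$ is a distributional solution of
$(H-\lambda)\phi=0$, then $\phi=0$ on $\mathbb R^d$.
\end{thm}

Since $\mathcal H\subset\mathcal B_0^*$, we recover the usual consequence.

\begin{cor}
Under Condition~\ref{con} the self-adjoint realization of $H$ has no eigenvalues.
\end{cor}

With no further work the proof also gives a lower bound on thin shells, and the sharper version of the theorem
for $\epsilon=2$ stated in \cite[Theorem A.1]{i2}. See Remarks~\ref{rem1} and~\ref{rem2}.

There are two established routes to results of this kind, which go back to Rellich \cite{r}.
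The proof in \cite{i1} uses the weighted commutators of Ito and Skibsted \cite{is} and proceeds in the manner of
Froese and Herbst \cite{fh}. One commutator estimate gives super-exponential decay,
a second one gives compact support, and a unique continuation theorem finishes the proof.
The same scheme is used in the recent paper \cite{it}.

The other route is due to Kato \cite{k}, and it is the closest to ours.
It was developed by Agmon \cite{a2} and Simon \cite{s}; see \cite{l} for a recent account.
Growth estimates allowing unbounded potentials were obtained by Uchiyama and Yamada \cite{uy} and by
Arai and Uchiyama \cite{au}.
The energy $E$, the identity \eqref{idE} and the monotonicity argument in Step~1 of Subsection~3.1
belong to this tradition.
The hard part of Kato's method is to show that $E$ is positive somewhere.
For this one introduces corrected energies for the solution multiplied by $r^m$,
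proves their monotonicity uniformly for large $m$, chooses $m$ to make one of them positive, and then returns to $m=0$.
Steps~2 and~3 of Subsection~3.1 replace all of this.

Logarithmic convexity is itself a classical tool for lower bounds and unique continuation,
see Agmon \cite{a1}, Agmon and Nirenberg \cite{an}, and Garofalo and Lin \cite{gl}.
We claim no originality for Lemma~\ref{convex}.
Our contribution is the observation that $sE+h/4$ is monotone,
so that $E\le0$ improves by itself to $E\le-h/(4s)$, which is enough for convexity to give a contradiction.
We do not know of an earlier proof along these lines, though we have not examined all of the older literature.

Section~2 contains the change of variables and the two identities. Section~3 contains the proof of Theorem~\ref{main}.

\subsection{Optimality and the choice of variables}

For $q=0$ it is shown in \cite[Subsection 1.3]{i1} that
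$$
\psi=r^{1-d/2}J_{(d-2)/(\epsilon+2)}(s),\qquad s=\frac{2\sqrt2}{\epsilon+2}\,r^{1+\epsilon/2},
$$
belongs to $\mathcal B^*$ and solves $H\psi=0$. So $\mathcal B_0^*$ cannot be replaced by $\mathcal B^*$ in Theorem~\ref{main}.
We do not use this fact, but the example suggests our variables:
as a function of $s$, the product $r^{(d-1)/2+\epsilon/4}\psi$ behaves at infinity like a solution of $u''+u=0$.

\section{Preliminaries}

From now on we assume Condition~\ref{con}, fix $\lambda\in\mathbb R$, and let $\phi\in L^2_{\rm loc}(\mathbb R^d)$
be a distributional solution of $(H-\lambda)\phi=0$.
The potential is locally bounded, so $\phi\in H^2_{\rm loc}(\mathbb R^d)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(S^{d-1})$,
and $\nabla_\omega$, $\Delta_\omega$ for the gradient and the Laplacian on the sphere.
If $d=1$, the sphere consists of two points and $\nabla_\omega$, $\Delta_\omega$ are zero.
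The letters $c$ and $C$ denote positive constants.

\subsection{Liouville transformation}

Put
$$
a=1+\frac\epsilon2,\qquad \kappa=\frac{a+d-2}{2a},\qquad
s=\frac{\sqrt2}{a}\,r^a,\qquad u(s,\omega)=s^\kappa\phi(r\omega).
$$
We regard $u$ as an $L^2(S^{d-1})$-valued function of $s>0$, and primes denote derivatives in $s$.
Since $r\partial_r=as\,\partial_s$ and $r^2\Delta=(r\partial_r)^2+(d-2)r\partial_r+\Delta_\omega$, we have
$$
s^\kappa r^2\Delta\phi
=s^\kappa\bigl(a^2s^2\partial_s^2+2\kappa a^2s\,\partial_s+\Delta_\omega\bigr)\phi
=a^2s^2u''-a^2\kappa(\kappa-1)u+\Delta_\omega u .
$$
Now $\Delta\phi=-2(r^\epsilon+\lambda-q)\phi$ and $a^2s^2=2r^{2+\epsilon}$. Division by $a^2s^2$ therefore gives
\begin{equation}\label{eq}
u''+(as)^{-2}\Delta_\omega u+(W+V)u=0,
\end{equation}
where
$$
W=1+r^{-\epsilon}(\lambda-q_1),\qquad V=-r^{-\epsilon}q_2-\kappa(\kappa-1)s^{-2}.
$$
The real functions $W$, $W'$ and $V$ are bounded on compact subsets of $(0,\infty)\times S^{d-1}$.
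Moreover
$$
a\,sW'=-\epsilon(W-1)-r^{1-\epsilon}\partial_rq_1,\qquad s|V|\le Cr^{1-\epsilon/2}|q_2|+Cs^{-1}.
$$
Hence Condition~\ref{con} yields, for large $s$ and uniformly in $\omega$,
\begin{equation}\label{bounds}
|W-1|\le\eta,\qquad sW'\ge-\eta,\qquad s|V|\le\eta,
\end{equation}
with $\eta(s)=Cs^{-\delta}$ and $\delta=\min\{\epsilon,\rho\}/a\in(0,1]$.
We shall only use that $\eta(s)\to0$ and that $\eta(s)/s$ is integrable at infinity.

\begin{lem}\label{small}
If $\phi\in\mathcal B_0^*$, then
\begin{equation}\label{decay}
\liminf_{t\to\infty}\int_t^{t+1}\|u(s)\|^2\,ds=0 .
\end{equation}
\end{lem}

\begin{proof}
From $s^{2\kappa}=c\,r^{d-1+\epsilon/2}$ and $ds=\sqrt2\,r^{\epsilon/2}dr$ we get
\begin{equation}\label{measure}
|u|^2\,ds\,d\omega=c\,r^\epsilon|\phi|^2\,dx .
\end{equation}
For $\nu\ge1$ the shell $\{R_\nu\le r<R_{\nu+1}\}$ corresponds to an $s$-interval of length $cR_\nu^{1+\epsilon/2}$.
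The mean of $\|u\|^2$ over this interval is thus at most $CR_\nu^{\epsilon/2-1}\|F_\nu\phi\|_{\mathcal H}^2$,
which tends to $0$. The lengths tend to infinity, so \eqref{decay} follows.
\end{proof}

\subsection{Mass and energy}

Define the mass $h$ and the energy $E$ by
$$
h=\|u\|^2,\qquad E=K-T,
$$
where
$$
K=\|u'\|^2+\langle Wu,u\rangle,\qquad T=(as)^{-2}\|\nabla_\omega u\|^2\ge0 .
$$
Since $u\in H^2_{\rm loc}((0,\infty)\times S^{d-1})$, the functions $u$, $u'$ and $\nabla_\omega u$ are locally
absolutely continuous in $s$ with values in $L^2$ of the sphere.
Hence $h$, $h'=2\operatorname{Re}\langle u,u'\rangle$ and $E$ are locally absolutely continuous.
Relations involving $h''$ or $E'$ are meant almost everywhere.

\begin{lem}
On $(0,\infty)$ we have
\begin{align}
(sE)'&=K+T+s\langle W'u,u\rangle-2s\operatorname{Re}\langle Vu,u'\rangle,\label{idE}\\
\tfrac12h''&=2\|u'\|^2-E-\langle Vu,u\rangle.\label{idh}
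\end{align}
\end{lem}

\begin{proof}
Differentiating, and integrating by parts on the sphere, we find
$$
E'=2\operatorname{Re}\bigl\langle u''+(as)^{-2}\Delta_\omega u+Wu,\,u'\bigr\rangle+\langle W'u,u\rangle+2T/s .
$$
By \eqref{eq} the first term is $-2\operatorname{Re}\langle Vu,u'\rangle$, and \eqref{idE} follows.
Again by \eqref{eq},
$$
\tfrac12h''=\|u'\|^2+\operatorname{Re}\langle u'',u\rangle=\|u'\|^2+T-\langle(W+V)u,u\rangle,
$$
which is \eqref{idh}.
\end{proof}

\begin{lem}\label{convex}
Let $0<t<b$, and suppose that $h(t)>0$ and that $E\le0$ on $[t,b]$. Then $h>0$ on $[t,b]$, and there
\begin{equation}\label{log}
(\log h)''\ge-\frac{2}{h}\bigl(E+\langle Vu,u\rangle\bigr).
\end{equation}
\end{lem}

\begin{proof}
Wherever $h>0$, the inequality \eqref{log} follows from \eqref{idh} and $(h')^2\le4h\|u'\|^2$.
Suppose that $h$ has a first zero $t'\in(t,b]$.
On $[t,t')$ we have $(\log h)''\ge-C$, because $E\le0$ and $V$ is bounded.
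Integrating twice from $t$, we see that $\log h$ is bounded below on $[t,t')$. This contradicts $h(t')=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{small}, the theorem is a consequence of the next two propositions.

\begin{prop}\label{prop1}
If \eqref{decay} holds, then $h(s)=0$ for all large $s$.
\end{prop}

\begin{prop}\label{prop2}
If $h(s)=0$ for all large $s$, then $\phi=0$ on $\mathbb R^d$.
\end{prop}

They are proved in Subsections~3.1 and~3.2. The second is a special case of the standard unique continuation theorem,
which is quoted at this point in \cite{i1}. We prove it because it follows in a few lines from the same identities.

\subsection{Vanishing near infinity}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Fix $s_0\ge1$ such that \eqref{bounds} holds with $\eta\le1/8$ on $[s_0,\infty)$. We work on this half-line.
Here $W\ge1/2$, so
\begin{equation}\label{K}
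|h'|\le 2\|u\|\,\|u'\|\le h+\|u'\|^2\le2K .
\end{equation}
By \eqref{idE}, \eqref{bounds}, \eqref{K} and $T\ge0$,
\begin{equation}\label{key}
(sE)'\ge K-\eta h-2\eta\|u\|\,\|u'\|\ge(1-4\eta)K .
\end{equation}

\smallskip\noindent
\emph{Step 1: $E\le0$.}
Since $K\ge E$, \eqref{key} gives $E'\ge-4\eta E/s$. Thus
$$
E(s)\exp\Bigl(4\int_{s_0}^s\frac{\eta(t)}{t}\,dt\Bigr)
$$
is nondecreasing, and the exponential factor is bounded.
So if $E$ is positive at some point, then $E\ge c>0$ for all large $s$.
Inserting $\|u'\|^2\ge E-\langle Wu,u\rangle$ in \eqref{idh} and using $2W+V\le3$, we then obtain
$$
h''+6h\ge2E\ge2c\qquad\text{for large }s .
$$
Take $\chi\in C_0^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$.
Multiplying by $\chi(s-t)$ and integrating by parts, we get for all large $t$
$$
2c\le\int(\chi''+6\chi)(s-t)\,h(s)\,ds\le C\int_t^{t+1}h(s)\,ds .
$$
This contradicts \eqref{decay}.

\smallskip\noindent
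\emph{Step 2: $E\le-h/(4s)$.}
By \eqref{key} and \eqref{K} we have $(sE)'\ge K/2\ge|h'|/4$. Hence $sE+h/4$ is nondecreasing.
By Step~1 it is at most $h/4$, and $\liminf_{s\to\infty}h(s)=0$ by \eqref{decay}. Therefore $sE+h/4\le0$.

\smallskip\noindent
\emph{Step 3: $h=0$.}
Suppose that $h(t)>0$ for some $t\ge s_0$.
By Lemma~\ref{convex}, Step~2 and \eqref{bounds}, we have $h>0$ on $[t,\infty)$ and
$$
(\log h)''\ge\frac1{2s}-\frac{2\eta}{s}\ge\frac1{4s}.
$$
Then $(\log h)'\to\infty$, so $h\to\infty$. This contradicts \eqref{decay}.
\end{proof}

\subsection{Absence of compactly supported eigenfunctions}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Suppose that $\phi\ne0$, and let $b=\sup\{s\mid h(s)>0\}\in(0,\infty)$. By continuity $u(b)=0$ and $E(b)=0$.
For $s\in[b/2,b]$ the coefficients $W$, $W'$, $V$ are bounded, so \eqref{idE} gives
$$
(sE)'\ge\|u'\|^2-Ch-C\|u\|\,\|u'\|\ge\tfrac12\|u'\|^2-Ch .
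$$
Let $b/2\le t<b$. Since $u(b)=0$, we have $h\le(b-t)\int_t^b\|u'\|^2ds$ on $[t,b]$. Integration over $[t,b]$ yields
$$
-tE(t)\ge\Bigl(\frac12-C(b-t)^2\Bigr)\int_t^b\|u'\|^2\,ds .
$$
Hence $E\le0$ on $[t_0,b]$ for some $t_0<b$. By the definition of $b$, there is $t\in[t_0,b)$ with $h(t)>0$.
Lemma~\ref{convex} now gives $h(b)>0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}\label{rem1}
We have shown that \eqref{decay} fails for every nonzero solution $\phi\in L^2_{\rm loc}(\mathbb R^d)$.
The shell $\{R<r<R+R^{-\epsilon/2}\}$ corresponds to an $s$-interval of length greater than $1$.
By \eqref{measure}, every nonzero solution therefore satisfies
$$
\liminf_{R\to\infty}R^\epsilon\int_{R<|x|<R+R^{-\epsilon/2}}|\phi|^2\,dx>0 .
$$
\end{rem}

\begin{rem}\label{rem2}
Let $\epsilon=2$ and $f=1+\log r$. In \cite{i2} the bounds of Condition~\ref{con} are relaxed to
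$$
|q_1|\le Cr^2f^{-1-\rho},\qquad \partial_rq_1\le Crf^{-1-\rho},\qquad |q_2|\le Cf^{-1-\rho},
$$
and the decay assumption is relaxed to $2^{-\nu}\int_{2^\nu\le f<2^{\nu+1}}|\phi|^2dx\to0$.
Then \eqref{bounds} holds with $\eta=C(\log s)^{-1-\rho}$, which has the two properties we used.
Also \eqref{decay} holds: otherwise \eqref{measure}, which now reads $|\phi|^2dx=c|u|^2s^{-1}ds\,d\omega$,
would bound these integrals below by $c\,2^\nu$ for large $\nu$.
So Propositions~\ref{prop1} and~\ref{prop2} give $\phi=0$ in this case too.
\end{rem}

\end{document}
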